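\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{prf}{\par\noindent{\bf Proof:}\ }{\qed\par\medskip}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Boundary Regularity for AH Einstein Metrics]{A Simple Proof of Boundary
Regularity for AH Einstein Metrics on 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Anderson's theorem that an asymptotically hyperbolic
Einstein metric on a 4-manifold has a conformal compactification as regular as
its boundary metric, in the H\"older, smooth and real-analytic classes. In a
gauge defined by linear scalar equations, one differentiation turns the
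Einstein equations into a non-degenerate, triangular, second order system with
Dirichlet data. The initial compactification need only be Lipschitz.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

Let $M$ be the interior of a compact connected 4-manifold $\bar M$ with
non-empty boundary, and let $g$ be a metric on $M$ with
\begin{equation}\label{einstein}
Ric_g=-3g .
\end{equation}
Let $\rho$ be a defining function: $\rho>0$ in $M$, while $\rho=0$ and
$d\rho\neq0$ on $\partial M$. If $\bar g=\rho^2g$ extends to a Riemannian
metric on $\bar M$, one calls $g$ an asymptotically hyperbolic (AH) Einstein
metric, $\bar g$ a {\it compactification}, and $\gamma=\bar g|_{T\partial M}$
its {\it boundary metric}. We write $L^{k,p}$ for the Sobolev spaces.

Our purpose is to give a simpler proof of Anderson's boundary regularity
theorem \cite[Theorem 0.1]{A1}. Its hypothesis is that $\bar g\in L^{2,p}$ for
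some $p>4$. Such a metric is $C^1$, so the theorem is contained in the
following.

\begin{theorem}\label{main}
Let $g$ be an AH Einstein metric on a 4-manifold, with a Lipschitz
compactification whose boundary metric $\gamma$ is $C^{m,\alpha}$, where
$m\geq3$ and $0<\alpha<1$. Then $g$ has a $C^{m,\alpha}$ compactification
$h=t^2g$ with boundary metric $\gamma$. The same is true for $m=\infty$ and for
$m=\omega$.
\end{theorem}

Since \eqref{einstein} is diffeomorphism invariant, the conclusion necessarily
refers to suitable charts, cf.\ \cite[\S1]{A1}, \cite[Theorem 2.3]{A2}. Our
charts form a $C^{m+1,\alpha}$ (or $C^\infty$, or $C^\omega$) atlas for
$\bar M$. They restrict to the given charts on $\partial M$, and $t$ is one of
the coordinates. They are $C^1$ related to the original charts, and $L^{3,p}$
related when $\bar g\in L^{2,p}$.

\medskip

The proof in \cite{A1} solves a Yamabe problem with boundary, and then studies
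the fourth order Bach equation of the resulting metric. It uses Neumann
conditions for the normal components of the metric, formulas for the curvature
at $\partial M$, and boundary regularity in Sobolev spaces of negative order. A
gap in this proof is addressed in \cite{A2}, by checking the complementing
condition for twenty boundary operators and applying the theory of weak
solutions of general elliptic systems. Helliwell \cite{H} and Jin \cite{J} carry
out Anderson's method in detail. They start respectively from a $C^{3,\sigma}$
compactification and from a $C^2$ compactification with H\"older continuous
scalar curvature, and both express reservations about the hypothesis $L^{2,p}$.
(The statements in \cite{A2} and \cite{J} also allow $m=2$, which we do not
treat.) A different approach is due to Chru\'sciel, Delay, Lee and Skinner
\cite{CDLS}. It covers $m=\infty$ in all dimensions, for $C^2$
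compactifications, by means of a harmonic map gauge and a polyhomogeneity
theorem for degenerate elliptic systems.

None of these tools is used below. For finite $m$ and for $m=\infty$, the only
elliptic theory we need is the maximum principle and the standard interior and
Dirichlet estimates for one linear second order equation. For $m=\omega$ we add
Morrey's analyticity theorem for the Dirichlet problem.

The idea is as follows. In the coordinates of \S1, the Einstein equations for
the tangential components $u$ of $h$ are modelled on the operator
$\Delta-2t^{-1}\partial_t$ in a Euclidean half-space. Now
\begin{equation}\label{model}
t^{-1}\partial_t\circ(\Delta-2t^{-1}\partial_t)=\Delta\circ t^{-1}\partial_t ,
\end{equation}
so one expects $w=t^{-1}\partial_tu$ to satisfy an equation with no singular
term. The coefficient $2$ is $\dim M-2$, which explains the role of dimension 4.
In \S2 we derive this equation from the Bochner formula, along with non-singular
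equations for the other components of $h$. In \S3 we find the boundary values of
all the unknowns from the maximum principle and one ordinary differential
equation. The theorem then follows in \S4 from the Schauder estimates.

\medskip

Several ingredients are borrowed. The strategy of replacing \eqref{einstein} by
a non-degenerate elliptic system is Anderson's. The function $t$ was introduced
by Fefferman and Graham \cite{FG}, and equation \eqref{eqc} below is the known
fact that $t^2g$ has zero $Q$-curvature, cf.\ \cite{CG}. Harmonic functions of
$g$ were used as coordinates at infinity by Gicquaud \cite{G}, and Jin
\cite[\S2]{J} suggested that such coordinates might help in the present problem.
The barriers $\rho^s$ are standard, cf.\ \cite{GL}. The identity \eqref{model}
is classical in axially symmetric potential theory, cf.\ \cite{W}.

\section{Harmonic Coordinates at Infinity.}

As in \cite{A1}, $\rho$ is smooth on $\bar M$ and $g$ is smooth in $M$; see
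however Remark \ref{rem}. Greek indices run from 0 to 3 and Latin indices from 1
to 3. Near $\partial M$ we use charts $(\rho,z^i)$, where the $z^i$ restrict to
coordinates on $\partial M$ in which $\gamma$ has the assumed regularity.

First, $|d\rho|_{\bar g}=1$ on $\partial M$. To see this, dilate the chart about
$q\in\partial M$. Since $\bar g$ is Lipschitz, the pullbacks of $g$ converge in
$C^1_{loc}$ on the open half-space to $\rho^{-2}\bar g(q)$, which has constant
curvature $-|d\rho|^2_{\bar g}(q)$. The equation \eqref{einstein} passes to
$C^1$ limits in the sense of distributions, so this curvature is $-1$.

The Laplacian $\Delta_{\bar g}$ has bounded coefficients, and
\begin{equation}\label{lap}
\Delta_gv=\rho^2\Delta_{\bar g}v-2\rho\langle d\rho,dv\rangle_{\bar g}.
\end{equation}
Hence
\begin{equation}\label{powers}
\Delta_g\log\rho=-3+O(\rho),\qquad \Delta_g\rho^s=s(s-3)\rho^s+O(\rho^{s+1}).
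\end{equation}
By a {\it scaled norm} at $q\in M$ we mean a norm on the coordinate ball of
radius $\rho(q)/2$ about $q$, computed after dilating this ball to unit size. By
\eqref{lap} and the interior $L^p$ estimate \cite[Theorem 9.11]{GT}, if $v$ and
$\Delta_gv$ are $O(\rho^s)$, then so is the scaled $L^{2,p}$ norm of $v$, for
every $p<\infty$. In particular $\partial v=O(\rho^{s-1})$.

\begin{lemma}\label{barrier}
Let $0<s<3$.

(i) If $f=O(\rho^s)$ is locally H\"older continuous in $M$, then $\Delta_gv=f$
has a solution $v=O(\rho^s)$.

(ii) Let $\Omega\subset\bar M$ be open, and let
$v\in C^0(\Omega)\cap C^2(\Omega\cap M)$ vanish on $\Omega\cap\partial M$. If
$\Delta_gv=O(\rho^s)$, then $v=O(\rho^s)$ on compact subsets of $\Omega$.
\end{lemma}

\begin{prf}
By \eqref{powers}, $\Delta_g\rho^s\leq\frac12s(s-3)\rho^s$ on some collar
$\{\rho\leq\delta\}$. Choose $\phi\geq0$ with compact support in $M$ and with
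$\Delta_g\phi=-1$ on $\{\rho\geq\delta\}$, by solving a Dirichlet problem on a
larger domain and cutting off. Set $\psi=K\min(\rho,\delta)^s+\phi$, so that
$\psi=O(\rho^s)$. For $K$ large, $\psi$ is touched from above at each point by a
function, either $K\rho^s+\phi$ or $K\delta^s+\phi$, whose Laplacian at that
point is at most $-\varepsilon\rho^s$, with $\varepsilon>0$ fixed. By the
maximum principle, $|v|\leq\psi$ whenever $|\Delta_gv|<\varepsilon\rho^s$ in a
domain of $M$ and $v$ tends to 0 at the boundary of this domain in $\bar M$.

Solving with zero boundary values on an exhaustion of $M$ and passing to a limit
gives (i). For (ii), suppose that $v=O(\rho^a)$ on compact subsets of $\Omega$;
this holds for $a=0$. If $\chi$ is a smooth cutoff function supported in
$\Omega$, then \eqref{lap} and the gradient estimate give
$\Delta_g(\chi v)=O(\rho^{a'})$, where $a'=\min(s,a+1)$. Hence
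$\chi v=O(\rho^{a'})$. After at most three steps $a'=s$.
\end{prf}

For a Lipschitz function $\xi$ on a domain in $\mathbb R^3$, put
$E\xi(r,z)=\int\xi(z+r\zeta)\eta(\zeta)\,d\zeta$, where $\eta$ is a fixed
mollifier. Then $E\xi$ is smooth for $r>0$, and
\begin{equation}\label{moll}
E\xi=\xi+O(r),\qquad \partial^jE\xi=O(r^{1-j}),\quad j\geq1 .
\end{equation}

\begin{proposition}\label{chart}
There is a function $t>0$ on $M$, with $t/\rho\to1$ at $\partial M$, and near
each point of $\partial M$ there are functions $x^i$ with boundary values $z^i$,
such that
\begin{equation}\label{gauge}
\Delta_g\log t=-3,\qquad \Delta_gx^i=0 .
\end{equation}
The functions $x^0=t,x^1,x^2,x^3$ form a $C^1$ chart for $\bar M$, in which the
inverse of $h=t^2g$ satisfies
\begin{equation}\label{start}
h^{00}=1+O(t),\qquad h^{0i}=O(t),\qquad h^{ij}=\gamma^{ij}(x)+O(t).
\end{equation}
The scaled $L^{1,p}$ norms of $h^{\mu\nu}$ are bounded, for every $p<\infty$.
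\end{proposition}

\begin{prf}
By \eqref{powers} and Lemma \ref{barrier}(i), we may take $t=\rho e^v$ with
$v=O(\rho)$. Then $dt=d\rho+O(\rho)$ and $h=e^{2v}\bar g=\bar g+O(\rho)$.

Let $\xi^i$ be the boundary value of $\langle d\rho,dz^i\rangle_{\bar g}$, and
set $y^i=z^i-\rho\,E\xi^i(\rho,z)$. By \eqref{moll}, $\partial^2y^i$ is bounded
and $dy^i=dz^i-\xi^id\rho+O(\rho)$. Thus
$\langle d\rho,dy^i\rangle_{\bar g}=O(\rho)$, and $\Delta_gy^i=O(\rho^2)$ by
\eqref{lap}. Lemma \ref{barrier}(i), applied to a cutoff of $-\Delta_gy^i$,
gives $v^i=O(\rho^2)$ such that $x^i=y^i+v^i$ is harmonic near the given point.
We still have $dx^i=dz^i-\xi^id\rho+O(\rho)$, so $(t,x)$ is a $C^1$ chart. On
$\partial M$, the covectors $dz^i-\xi^id\rho$ are orthogonal to $d\rho$ and
restrict to $dz^i$. Their inner products are therefore $\gamma^{ij}$, and
\eqref{start} follows. The last statement follows from
$h^{\mu\nu}=e^{-2v}\langle dx^\mu,dx^\nu\rangle_{\bar g}$ and the scaled
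$L^{2,p}$ bounds on $v$ and $v^i$.
\end{prf}

\section{A Non-Degenerate Elliptic System.}

From now on we work in the chart $(t,x)$, and metric quantities without a
subscript refer to $h$. The computations of this section take place in
$\{t>0\}$, where everything is smooth. Define $U=(u,b,c,w)$ by
\begin{equation}\label{unknowns}
h^{ij}=u^{ij},\qquad h^{0i}=tb^i,\qquad h^{00}=1+t^2c,\qquad
\partial_tu^{ij}=tw^{ij}.
\end{equation}
Let $(u_{ij})$ be the inverse of the matrix $u=(u^{ij})$. We write $D^2$ for the
Hessian and $\partial_x$ for tangential derivatives, and we set
$$\nabla^\mu=h^{\mu\nu}\partial_\nu,\qquad
P=h^{\mu\nu}\partial_\mu\partial_\nu,\qquad T=t^{-1}D^2t .$$

As in \eqref{lap}, $\Delta_g=t^2L$ with $L=\Delta-2t^{-1}\nabla^0$. So
\eqref{gauge} says that
\begin{equation}\label{gauge2}
\Delta t=3tc,\qquad \Delta x^i=2b^i .
\end{equation}
Since $\Delta=P+(\Delta x^\mu)\partial_\mu$, it follows that
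\begin{equation}\label{L}
L=P+t^{-1}(h^{00}-3)\partial_t .
\end{equation}
By the conformal change formula \cite[1.159]{B}, the equation \eqref{einstein}
reads $Ric=-2T+(3c-t^{-1}\Delta t)h$. Thus $Ric=-2T$, and the scalar curvature
of $h$ is $-6c$. The Bochner formula for
$h^{\mu\nu}=\langle dx^\mu,dx^\nu\rangle$ is therefore
\begin{equation}\label{bochner}
\Delta h^{\mu\nu}=2\langle D^2x^\mu,D^2x^\nu\rangle+\nabla^\mu\Delta x^\nu
+\nabla^\nu\Delta x^\mu-4T^{\mu\nu}.
\end{equation}
Here, as in any chart,
\begin{equation}\label{hess}
2(D^2x^\lambda)^{\mu\nu}=\nabla^\mu h^{\lambda\nu}+\nabla^\nu h^{\lambda\mu}
-\nabla^\lambda h^{\mu\nu},
\end{equation}
the components of $h$ being differentiated as functions. Taking $\lambda=0$
gives
\begin{equation}\label{T}
2T^{0\mu}=2ch^{0\mu}+t\nabla^\mu c,\qquad
2T^{ij}=\nabla^ib^j+\nabla^jb^i+2b^ib^j-t^{-1}\nabla^0u^{ij},
\end{equation}
where $t^{-1}\nabla^0u=h^{00}w+b^k\partial_ku$.

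\begin{lemma}\label{second}
One has
\begin{align}
Lu^{ij}&=f^{ij}:=2\langle D^2x^i,D^2x^j\rangle-4b^ib^j,\label{equ}\\
\Delta b^i&=2\langle T,D^2x^i\rangle+\nabla^ic-4cb^i,\label{eqb}\\
\Delta c&=2|T|^2-6c^2.\label{eqc}
\end{align}
\end{lemma}

\begin{prf}
Substitute \eqref{gauge2} and \eqref{T} in \eqref{bochner}. The $ij$ component
is \eqref{equ}. The $0i$ and $00$ components are
\begin{align*}
t\Delta b^i+2\nabla^0b^i+3tcb^i
 &=2t\langle T,D^2x^i\rangle+2\nabla^0b^i+t\nabla^ic-tcb^i,\\
t^2\Delta c+4t\nabla^0c+2ch^{00}+6t^2c^2&=2t^2|T|^2+4t\nabla^0c+2ch^{00},
\end{align*}
which are \eqref{eqb} and \eqref{eqc}.
\end{prf}

The functions $b$ and $c$ also satisfy first order equations in $t$. Let
$s_\Sigma$, $A$ and $H$ be the intrinsic scalar curvature, second fundamental
form and mean curvature of the level sets $\Sigma$ of $t$. Set
$$a=c-u_{kl}b^kb^l,\qquad
V^i(u)=\partial_ju^{ij}-\tfrac12u^{ij}\partial_j\log\det u .$$

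\begin{lemma}\label{first}
One has
\begin{align}
b^i-t\partial_tb^i&=V^i(u)-\tfrac12t^2b^iu_{kl}w^{kl}
 -\tfrac12\nabla^i\log(1+t^2a),\label{odeb}\\
c-t\partial_tc&=-\tfrac12s_\Sigma+\tfrac12(H^2-|A|^2)
 +b^i\partial_i\log h^{00}.\label{odec}
\end{align}
\end{lemma}

\begin{prf}
We have $2b^i=\Delta x^i=\partial_\mu h^{\mu i}-\frac12\nabla^i\log\det
(h^{\mu\nu})$ and $\det(h^{\mu\nu})=(1+t^2a)\det u$. This gives \eqref{odeb}.
For the unit normal $N=\nabla t/|\nabla t|$, the Gauss equation reads
$s_\Sigma=-6c+4T(N,N)+H^2-|A|^2$. By \eqref{T},
$2T(N,N)=2c+t\partial_tc+b^i\partial_i\log h^{00}$. This gives \eqref{odec}.
\end{prf}

It remains to find an equation for $w$. Let $\cR$ be the ring of polynomials in
$$t,\quad U,\quad \partial u,\quad \partial b,\quad \partial c,\quad
(\det u)^{-1},\quad (1+t^2a)^{-1},$$
and let $\cR'$ be obtained from $\cR$ by adjoining $\partial w$, $\partial^2u$,
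$t\partial^2b$ and $t\partial^2c$. No negative power of $t$ occurs in either
ring, and the two denominators are bounded away from 0 by \eqref{start}. Note
that $t\partial_t\cR\subset\cR'$.

\begin{proposition}\label{system}
The function $U$ satisfies a system of the form
\begin{equation}\label{sys}
Pu,\ Pb,\ Pc\in\cR,\qquad Pw\in\cR'.
\end{equation}
\end{proposition}

\begin{prf}
The components of $h$, $D^2x^i$ and $T$ lie in $\cR$. Since
$Pu=f+(3-h^{00})w$, the first three statements follow from Lemma \ref{second}.

For the last, apply $t^{-1}\partial_t$ to \eqref{equ}. By \eqref{L},
$$\partial_t(Lu)=tPw+3(h^{00}-1)\partial_tw+2h^{0i}\partial_iw
+(\partial_th^{00})w+(\partial_th^{\mu\nu})\partial_\mu\partial_\nu u .$$
Each of $h^{00}-1$, $h^{0i}$, $\partial_th^{00}$, $\partial_th^{ij}$ and
$\partial_t\partial_iu$ lies in $t\cR'$. Hence
$t^{-1}\partial_t(Lu)-Pw\in\cR'$, which is the analogue of \eqref{model}. So we
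must show that $t^{-1}\partial_tf\in\cR'$. Since $\partial_tu=tw$, it suffices
to prove that
\begin{equation}\label{even}
f\equiv F(u,\partial_xu),
\end{equation}
where $\equiv$ denotes equality modulo $t^2\cR$, and $F$ denotes any polynomial
in $u$, $\partial_xu$ and $(\det u)^{-1}$.

Put $\beta^i=t\partial_tb^i$. By \eqref{unknowns} and \eqref{hess}, the mixed
components $h_{0k}$ and $(D^2x^i)^{0k}$ lie in $t\cR$, while
$$h_{00}\equiv1,\qquad h_{kl}\equiv u_{kl},\qquad
(D^2x^i)^{00}\equiv b^i+\beta^i,\qquad (D^2x^i)^{kl}\equiv F(u,\partial_xu).$$
Each term of the contraction $\langle D^2x^i,D^2x^j\rangle$ has an even number
of mixed factors. Therefore
\begin{align*}
f^{ij}&\equiv F(u,\partial_xu)+2(b^i+\beta^i)(b^j+\beta^j)-4b^ib^j\\
&=F(u,\partial_xu)-2(b^i-\beta^i)(b^j-\beta^j)+4\beta^i\beta^j .
\end{align*}
Finally $\beta^i\beta^j\equiv0$, and $b^i-\beta^i\equiv V^i(u)$ by \eqref{odeb}.
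This proves \eqref{even}.
\end{prf}

\section{Boundary Values.}

So far $c$ and $w$ are not even known to be bounded. In this section we show
that $U$ has boundary values, and that they are determined by $\gamma$. All
estimates are local near $\{t=0\}$. We write $v=O(t^{s-})$ if
$v=O(t^{s-\varepsilon})$ for every $\varepsilon>0$. In formulas, $\gamma$ stands
for the matrix $(\gamma^{ij}(x))$.

By \eqref{gauge2}, \eqref{bochner} and \eqref{hess}, $t^2Ph^{\mu\nu}$ is a
quadratic polynomial in $t\partial h$ whose coefficients are smooth functions of
$h$. This equation is invariant under dilations. Starting from the scaled
$L^{1,p}$ bounds of Proposition \ref{chart}, the interior $L^p$ and Schauder
estimates give
$$\partial^lh=O(t^{-l})\quad\text{for all }l .$$
Call a function $v$ {\it tame} if there is an $n\geq0$ such that
$\partial^lv=O(t^{-n-l})$ for all $l$. Then $U$, $a$, $1/h^{00}$, and their
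products and derivatives, are tame. Estimates for tame functions may be
differentiated, in the following sense.

\begin{lemma}\label{diff}
Let $v$ be tame, and let $\phi\in C^k(\{t>0\})$ have bounded derivatives up to
order $k$. If $v-\phi=O(t^{s-})$ with $s\leq k$, then
$\partial^j(v-\phi)=O(t^{(s-j)-})$ for $j\leq k$.
\end{lemma}

\begin{prf}
Let $Q$ be the Taylor polynomial of degree $k$ of $\phi$ at a point where
$t=\tau$. On the ball of radius $\tau/2$ about this point, dilated to unit size,
$v-Q$ has $C^0$ norm $O(\tau^{s-})$, and $C^l$ norm $O(\tau^{-n})$ for every
$l$. Now use the interpolation inequality
$\|\cdot\|_{C^j}\leq C\|\cdot\|_{C^0}^{1-j/l}\|\cdot\|_{C^l}^{j/l}$ with $l$
large, and evaluate at the center.
\end{prf}

We also use the following fact. If $v_0=v_0(x)$ is bounded and $s\leq1$, then
\begin{equation}\label{ode}
v-t\partial_tv=v_0+O(t^{s-})\quad\Longrightarrow\quad v=v_0+O(t^{s-}).
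\end{equation}
Indeed $\partial_t\bigl((v-v_0)/t\bigr)=O(t^{(s-2)-})$, and one integrates from
$t$ to a fixed $t_0>0$.

\begin{proposition}\label{values}
One has $U=U_0(x)+O(t^{1-})$, where $U_0=(\gamma,b_0,c_0,w_0)$. Here $b_0$ is a
real-analytic function of $(\gamma,\partial\gamma)$, and $c_0$, $w_0$ are
real-analytic functions of $(\gamma,\partial\gamma,\partial^2\gamma)$. Moreover,
every element of $\cR'$ is $O(t^{0-})$.
\end{proposition}

\begin{prf}
Recall that $\gamma\in C^3$. We pass twice through the equations \eqref{equ} and
\eqref{odec}, differentiating estimates by Lemma \ref{diff}.

\smallskip
{\bf Step 1.} By \eqref{start}, $b$ is bounded and $\partial h=O(t^{0-})$. So
$f=O(t^{0-})$. As $L\gamma=u^{kl}\partial_k\partial_l\gamma$ is bounded,
\eqref{equ} gives $\Delta_g(u-\gamma)=O(t^{2-})$. By Lemma \ref{barrier}(ii),
$u-\gamma=O(t^{2-})$. Hence
\begin{equation}\label{step1}
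\partial(u-\gamma)=O(t^{1-}),\qquad w=O(t^{0-}),\qquad \partial^2u=O(t^{0-}).
\end{equation}

\smallskip
{\bf Step 2.} The inverse of the metric induced on $\Sigma$ is
\begin{equation}\label{slice}
u^{ij}-t^2b^ib^j/h^{00}.
\end{equation}
The second term is tame and $O(t^2)$. Together with \eqref{step1}, this shows
that the first two derivatives of \eqref{slice} are $O(t^{0-})$, and hence so is
$s_\Sigma$. Also $|A|\leq C|\partial h|$. Thus the right side of \eqref{odec} is
$O(t^{0-})$, and $c=O(t^{0-})$ by \eqref{ode}.

It follows that $\partial h^{00}$ and $\partial(t^2a)$ are $O(t^{1-})$. By
\eqref{step1}, the right side of \eqref{odeb} is then $b_0+O(t^{1-})$, where
$b_0=V(\gamma)\in C^2$. By \eqref{ode},
\begin{equation}\label{step2}
b=b_0+O(t^{1-}),\qquad \partial b=O(t^{0-}).
\end{equation}

\smallskip
{\bf Step 3.} Up to errors $O(t^{1-})$, we now have
$\partial_kh^{ij}=\partial_k\gamma^{ij}$ and $\partial_th^{0i}=b_0^i$, while all
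other first derivatives of $h^{\mu\nu}$ vanish. Since $f$ is an analytic
function of $(h,\partial h,b)$, it follows that $f=f_0+O(t^{1-})$, with $f_0$ an
analytic function of $(\gamma,\partial\gamma)$. Set
$$w_0=\gamma^{kl}\partial_k\partial_l\gamma-f_0\in C^1,\qquad
\phi=\gamma+\tfrac12t^2Ew_0(t,x).$$
By \eqref{moll}, $\phi$ has bounded derivatives up to order 3. By \eqref{L},
$$L\phi=\gamma^{kl}\partial_k\partial_l\gamma+w_0-2w_0+O(t)=f_0+O(t).$$
Thus $\Delta_g(u-\phi)=O(t^{3-})$, and Lemma \ref{barrier}(ii) gives
$u-\phi=O(t^{3-})$. Differentiating,
\begin{equation}\label{step3}
w=w_0+O(t^{1-}),\qquad \partial_x^2(u-\gamma)=O(t^{1-}).
\end{equation}

\smallskip
{\bf Step 4.} By \eqref{step2}, $\partial(b^ib^j/h^{00})=O(t^{0-})$. So the
second term of \eqref{slice} and its first two tangential derivatives are
$O(t^{1-})$. With \eqref{step1} and \eqref{step3}, this gives
$s_\Sigma=s_\gamma+O(t^{1-})$, where $s_\gamma$ is the scalar curvature of
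$\gamma$. By \eqref{T}, $T=O(t^{0-})$, so $A=O(t^{1-})$. The right side of
\eqref{odec} is therefore $c_0+O(t^{1-})$, with $c_0=-\frac12s_\gamma$. By
\eqref{ode}, $c=c_0+O(t^{1-})$.

\smallskip
This proves that $U=U_0+O(t^{1-})$. Since $U_0\in C^1$, Lemma \ref{diff} gives
$\partial U=O(t^{0-})$. Applied to $\partial U$ with $\phi=0$, it gives
$t\partial^2U=O(t^{0-})$. Together with \eqref{step1}, this bounds all the
generators of $\cR'$.
\end{prf}

\section{Boundary Regularity.}

We use three classical results on the Dirichlet problem in a half-ball. In each,
boundary values and regularity refer to the flat part of the boundary. In (a)
and (b), $v$ is $C^2$ in the interior and continuous up to the boundary, and
$(a^{\mu\nu})$ is uniformly positive definite.

\smallskip
(a) {\it If $a^{\mu\nu}\in C^\alpha$, $v\in L^{1,2}$,
$\partial_\mu(a^{\mu\nu}\partial_\nu v)\in L^p$ for all $p<\infty$, and $v$ has
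$C^{1,\alpha}$ boundary values, then $v\in C^{1,\alpha}$.} This follows from
\cite[Corollary 8.36]{GT}, since for large $p$ an $L^p$ function is the
divergence of a $C^\alpha$ vector field, namely the gradient of its Newtonian
potential.

\smallskip
(b) {\it Let $k\geq2$. If $a^{\mu\nu}$ and
$a^{\mu\nu}\partial_\mu\partial_\nu v$ are $C^{k-2,\alpha}$, and $v$ has
$C^{k,\alpha}$ boundary values, then $v\in C^{k,\alpha}$.} See
\cite[Lemma 6.18, Theorem 6.19]{GT}.

\smallskip
(c) {\it A solution of a real-analytic, strongly elliptic, nonlinear second
order system, which is smooth up to the boundary and has real-analytic boundary
values, is real-analytic up to the boundary.} See \cite{M}.

\medskip
\noindent{\bf Proof of Theorem \ref{main}:}

\smallskip
{\bf Step 1.} Let $m$ be finite. By Proposition \ref{values}, $U$ is continuous
up to $\{t=0\}$, with boundary values
$U_0\in C^{m-2,\alpha}\subset C^{1,\alpha}$. By the same result and \eqref{sys},
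$\partial U$, $\partial h$ and $PU$ are $O(t^{0-})$, and so lie in every $L^p$,
$p<\infty$. Hence (a), with $a^{\mu\nu}=h^{\mu\nu}$, gives $U\in C^{1,\alpha}$.

Suppose that $U\in C^{k,\alpha}$ with $1\leq k<m-2$. Then
$\cR\subset C^{k-1,\alpha}$, so $u,b,c\in C^{k+1,\alpha}$ by \eqref{sys} and
(b). It follows that $\cR'\subset C^{k-1,\alpha}$, so $w\in C^{k+1,\alpha}$ as
well. By induction, $U\in C^{m-2,\alpha}$.

Two more derivatives are gained on returning to $h$. The functions $Pu$, $Pb$
and $P(tc)=tPc+2\nabla^0c$ lie in $\cR\subset C^{m-3,\alpha}$. The boundary
values of $u$, $b$ and $tc$ are $\gamma$, $b_0$ and $0$, which are
$C^{m-1,\alpha}$. So $u,b,tc\in C^{m-1,\alpha}$ by (b). Thus $h$ and
$\Delta x^\mu$ are $C^{m-1,\alpha}$, and $T\in C^{m-2,\alpha}$ by \eqref{T}. Now
\eqref{bochner} shows that $Ph^{\mu\nu}\in C^{m-2,\alpha}$. The boundary values
of $h^{\mu\nu}$ are $1$, $0$ and $\gamma^{ij}$, so (b) gives
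$h\in C^{m,\alpha}$.

This argument applies at every boundary point of the chart, and the chart does
not depend on $m$. Hence $U$ and $h$ are $C^\infty$ if $\gamma$ is.

\smallskip
{\bf Step 2.} Let $\gamma$ be real-analytic. Then so is $U_0$, and $U$ is a
smooth solution of the real-analytic system \eqref{sys}. With respect to the
splitting $U=((u,b,c),w)$, the linearization of this system has principal symbol
$$\begin{pmatrix}|\xi|^2I&0\\ B(\xi)&|\xi|^2I\end{pmatrix},$$
with $B$ quadratic in $\xi$. After the equations for $w$ are multiplied by a
small positive constant, the symbol has positive definite symmetric part. The
system is then strongly elliptic. By (c), $U$ is real-analytic up to the
boundary, and hence so is $h$.

\smallskip
{\bf Step 3.} The metric $h=t^2g$ is globally defined, and its boundary metric
is $\gamma$ by \eqref{start}. Cover $\partial M$ by the charts $(t,x)$. Cover
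$M$ by harmonic charts for $g$; in these $g$ is real-analytic \cite{DK}, and so
is $t$, by \eqref{gauge}. A transition map $\Phi$ between two of these charts is
$C^1$ up to the boundary and smooth in the interior. It satisfies
\begin{equation}\label{trans}
\partial_\mu\partial_\nu\Phi^\lambda
=\Gamma_{\mu\nu}^\sigma\,\partial_\sigma\Phi^\lambda
-\widetilde\Gamma^\lambda_{\sigma\kappa}(\Phi)\,
\partial_\mu\Phi^\sigma\,\partial_\nu\Phi^\kappa,
\end{equation}
where $\Gamma,\widetilde\Gamma\in C^{m-1,\alpha}$ are the Christoffel symbols of
$h$ in the two charts. By induction $\Phi\in C^{m+1,\alpha}$, and $\Phi$ is
smooth if $m=\infty$. If $m=\omega$, then \eqref{trans} gives an analytic
ordinary differential equation for $(\Phi,\partial\Phi)$ along the rays from an
interior point. Its solution depends analytically on the ray, so $\Phi$ is
analytic up to the boundary. The charts therefore form the atlas described in
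\S0, and the proof is complete. \qed

\begin{remark}\label{rem}
{\bf (i).} Suppose that $\bar g\in L^{2,p}$, $p>4$, with scalar curvature
$\bar s$. The Lipschitz function $\theta=t/\rho$ equals 1 on $\partial M$. Since
$h=\theta^2\bar g$ has scalar curvature $-6c$, one has
$\Delta_{\bar g}\theta=\frac16\bar s\theta+c\theta^3\in L^p$. Hence $\theta$ and
$h$ are $L^{2,p}$ in the original charts, by \cite[Theorem 9.15]{GT} and
uniqueness for the Dirichlet problem. Then \eqref{trans} shows that the new
coordinates are $L^{3,p}$ functions of the original ones.

{\bf (ii).} In the same situation, one may allow $\rho$ to be only $L^{3,p}$, as
in \cite{A2}, and $g$ to be only $L^{2,p}_{loc}$ in the original charts of $M$.
Then $\rho\in C^{2,\sigma}$ and $\bar g\in C^{1,\sigma}$ for some $\sigma>0$,
and \S1 is unchanged. The functions $t$ and $x^i$ are smooth in harmonic charts
for $g$. So $h$ is still smooth in the chart $(t,x)$ for $t>0$, and the rest of
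the proof applies as written.
\end{remark}

\end{document}
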